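\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\bS}{\overline S}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{The Exact Range of the Strong Law for the Driver Site Frequency Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a supercritical birth-death population whose wild-type cells found fitter mutant clones, let $S_j(t)$ be the number of clones of size $j$ at time $t$. Ahmed, Foo, Gunnarsson and Leder proved a strong law for $S_j(t)$ with $j$ fixed. We show that for non-decreasing $j(t)$ the strong law holds if and only if $\mathbb E[S_{j(t)}(t)]/t\to\infty$, and that it is then uniform over all smaller frequencies. The fitness advances may have any distribution. The range is strictly smaller than the one in which $L^1$ convergence and the central limit theorem hold. Throughout the range we find the exact almost sure size of the error. At a fixed detection size, we show that a strong law with deterministic scaling exists if and only if the fitness distribution has an atom at its maximum; otherwise the limit is Mittag-Leffler and holds only in distribution. Finally, we give sharp almost sure envelopes for the first frequency occupied by at most $k$ clones and, for deterministic fitness, for the last frequency occupied by at least $k$ clones.
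\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Site Frequency Spectrum, Birth-Death Process, Strong Law, Exceptional Times

\noindent\textbf{\textit{MSC2020---}} Primary: 60J80, 60F15. Secondary: 92D10, 92D25}

\section{Introduction}

A growing tumor keeps acquiring driver mutations, and each one founds a clone that expands faster than the wild type. The driver site frequency spectrum (SFS) records the outcome: $S_j(t)$ is the number of these clones that have exactly $j$ cells at time $t$. Its power-law shape carries information about the strength of selection. A tumor is a single realization of the process, so one would like to know how far along the frequency axis a single realization follows this shape, and what happens further out.

Ahmed, Foo, Gunnarsson and Leder \cite{AFGL} studied the SFS in a two-type birth-death process with growth rates $\lambda_0<\lambda_1$, building on the neutral theory of \cite{GLZ}. Their Theorem 1 is a strong law for $e^{-\lambda_0t}S_j(t)$ with $j$ fixed, of the kind known for general branching processes \cite{Nerman}. It covers deterministic fitness at large times and large detection sizes. It also covers random fitness at large times, when the fitness advance has a compactly supported, sufficiently regular density. Random fitness at large detection sizes was left open.

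For growing $j$, the relevant scale is $e^{\gamma t}$ with $\gamma=\lambda_0\lambda_1/(\lambda_0+\lambda_1)$. In \cite{AFGL} the law of large numbers is proved in $L^1$ for $j(t)\ll e^{\gamma t}$. Theorem 2 there concerns the first frequency held by at most $k$ clones and the last frequency held by at least $k$ clones, and shows that their growth exponents tend to $\gamma$ as $k\to\infty$. Ahmed, Foo and Leder \cite{AFL} have since proved central limit theorems for fixed $j$ and for $j(t)\ll e^{\gamma t}$. Neither paper gives a strong law for $S_{j(t)}(t)$ with $j(t)\to\infty$.

Related questions have been studied in other models. The closest result is due to Brightwell and Luczak \cite{BL}. For the preferential attachment tree on $n$ vertices, they prove uniform concentration of the degree counts up to degrees of order $(n/\log n)^{1/3}$, which they note is optimal up to a logarithmic factor. Krapivsky and Redner \cite{KR} give non-rigorous estimates of the first missing degree and the last repeated degree at a fixed network size. For occupancy schemes and exchangeable partitions, distributional limits for counts of growing size appear in \cite{BDM,GW}, and a law of the iterated logarithm for counts of fixed size appears in \cite{IK}.

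In this paper we find the exact range of the strong law and the exact error within it, with no assumption on the fitness distribution. The strong law does not extend to all $j(t)\ll e^{\gamma t}$. The obstruction comes from short exceptional intervals of time, much as for the dynamical random sequences of \cite{BHPS}. The same mechanism determines the structure of the cutoff.

\subsection{Outline}

Section \ref{sec:model} fixes the model, and Section \ref{sec:results} contains the results. Theorems \ref{thm:range} and \ref{thm:error} give the range of the strong law and its error. Theorem \ref{thm:size} settles the case of random fitness at large detection sizes. Theorems \ref{thm:gap} and \ref{thm:tie} describe the cutoff for each fixed $k$. The proofs are in Section \ref{sec:proofs}, apart from two computational lemmas that are proved in the Appendix.

\section{Models and notation}\label{sec:model}

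We use the model of \cite{AFGL}. The population starts from one type-0 cell. Type-0 cells divide at rate $a$ and die at rate $d$. A division yields one type-1 daughter with probability $v$, and a type-0 cell also converts to type 1 at rate $\mu$. We assume
\[
\nu:=av+\mu>0,\qquad \lambda_0:=a(1-v)-d-\mu>0 .
\]
Let $T_1<T_2<\cdots$ be the mutation times and $M_t=\#\{i:T_i\le t\}$. The $i$th mutation founds a clone whose cells divide at rate $a+B_i$ and die at rate $d$. The fitness advances $B_i$ are i.i.d.\ copies of a variable $B$ with an \emph{arbitrary} law $\mathbb Q$ on $[0,\infty)$. We call $\mathbb Q=\delta_b$ the \emph{deterministic model}.

Write $X_i(t)$ for the size of clone $i$ at time $t$, with $X_i(t)=0$ for $t<T_i$. Then
\[
S_j(t)=\#\{i:X_i(t)=j\},\qquad j\ge1 .
\]
The two types have total sizes $Z_0(t)$ and $Z_1(t)$. We put $Z=Z_0+Z_1$ and $\tau_n=\inf\{t:Z(t)=n\}$. On the event $\Omega_0^\infty$ that type 0 survives, $Y=\lim e^{-\lambda_0t}Z_0(t)$ is a.s.\ positive.

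Let $b_{\max}\in[0,\infty]$ be the supremum of the support of $\mathbb Q$, and set
\[
\lambda_1(b)=a+b-d>\lambda_0,\qquad \lambda_1=\lambda_1(b_{\max}),\qquad \alpha=\frac{\lambda_0}{\lambda_1}\in[0,1),\qquad \gamma=\frac{\lambda_0}{1+\alpha}.
\]
Let $P_j(s|b)$ be the probability that a clone of age $s$ and fitness advance $b$ has size $j$. Put $P_j(s)=\mathbb E[P_j(s|B)]$, with $P_j(s)=0$ for $s<0$. The first-order approximation to the SFS is
\[
\Lambda_j(t)=Ye^{\lambda_0t}m_j,\qquad m_j=\nu\int_0^\infty e^{-\lambda_0s}P_j(s)\,ds .
\]
Since $\mathbb E[S_j(t)]=\nu\int_0^te^{\lambda_0(t-s)}P_j(s)\,ds$, we have $0\le e^{\lambda_0t}m_j-\mathbb E[S_j(t)]\le\nu/\lambda_0$. The sequence $m_j$ is decreasing and regularly varying with index $-1-\alpha$ (Lemma \ref{lem:clone}). In the deterministic model,
\begin{equation}\label{eq:cstar}
m_j\sim c_*j^{-1-\alpha},\qquad c_*=\frac{\nu\,\Gamma(1+\alpha)}{\lambda_1}\Big(\frac{\lambda_1}{a+b}\Big)^{1-\alpha}.
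\end{equation}

We measure errors with the Poisson rate function. Define
\[
h(u)=u\log u-u+1,\qquad H(s,\Lambda)=\Lambda h(s/\Lambda),\qquad D_j(t)=H\big(S_j(t),\Lambda_j(t)\big).
\]
When $S_j/\Lambda_j\to1$, we have $D_j\sim(S_j-\Lambda_j)^2/(2\Lambda_j)$.

{\bf\em Conventions.} A \emph{frequency curve} is a non-decreasing function $J:[0,\infty)\to\{1,2,\dots\}$; only its values at large times matter. We write $f\ll g$ if $f/g\to0$, and $f\asymp g$ if $f/g$ stays between two positive constants. The letters $c,C$ denote positive constants that may change from line to line.

\section{Results}\label{sec:results}

\subsection{The range of the strong law and its error}

Our main theorem characterizes the frequencies at which the strong law holds.

\begin{theorem}\label{thm:range}
Let $\mathbb Q$ be arbitrary.
\begin{enumerate}
\item Almost surely on $\Omega_0^\infty$, simultaneously for all sequences $t_n\to\infty$ and $J_n\ge1$,
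\begin{equation}\label{eq:range}
\max_{j\le J_n}\Big|\frac{S_j(t_n)}{\Lambda_j(t_n)}-1\Big|\to0
\quad\Longleftrightarrow\quad \frac{e^{\lambda_0t_n}m_{J_n}}{t_n}\to\infty .
\end{equation}
\item Let $J$ be a frequency curve. Conditional on $\Omega_0^\infty$, the event $\{S_{J(t)}(t)/\Lambda_{J(t)}(t)\to1\}$ has probability one if $e^{\lambda_0t}m_{J(t)}/t\to\infty$, and probability zero otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:pf_range}.\end{proof}

Point 1 applies to random sequences, and in particular to $t_n=\tau_n$. In the deterministic model the exact ranges at large times and at large detection sizes are therefore
\[
J(t)\ll t^{-1/(1+\alpha)}e^{\gamma t}\qquad\text{and}\qquad J_n\ll\Big(\frac{n^{\alpha}}{\log n}\Big)^{1/(1+\alpha)} .
\]
Along $J(t)\sim t^{-r}e^{\gamma t}$ with $0<r\le1/(1+\alpha)$, the $L^1$ law of \cite{AFGL} and the central limit theorem of \cite{AFL} both hold, but the strong law fails. The sufficiency in \eqref{eq:range} is the analogue of the result of \cite{BL}. The necessity shows that, in the present model, the logarithmic factor cannot be improved.

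To state the size of the error, let
\begin{equation}\label{eq:sigma}
\sigma_j^2=1+\frac{2\nu}{m_j}\Big(\mu+\frac{\nu(a(1-v)+d+\mu)}{\lambda_0}\Big)\int_0^\infty e^{-\lambda_0s}P_j(s)\int_0^sP_j(r)\,dr\,ds .
\end{equation}
In the deterministic model, $m_j\sigma_j^2$ is the variance constant found in \cite{AFL}. Lemma \ref{lem:clone}(c) gives $\sigma_j^2=1+\mathcal O(1/j)$.

\begin{theorem}\label{thm:error}
Let $\mathbb Q$ be arbitrary, and let $J$ be a frequency curve with $\liminf_{t\to\infty} e^{\lambda_0t}m_{J(t)}/t>0$. Almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:single}
\limsup_{t\to\infty}\frac{D_{J(t)}(t)}{\sigma^2_{J(t)}\log(tJ(t))}=1 .
\end{equation}
If also $\log J(t)/\log t\to\infty$, then almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:max}
\liminf_{t\to\infty}\frac{\max_{j\le J(t)}D_j(t)}{\log J(t)}=1,\qquad
\limsup_{t\to\infty}\frac{\max_{j\le J(t)}D_j(t)}{\log J(t)}=2 .
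\end{equation}
\end{theorem}
\begin{proof}See Sections \ref{sec:pf_growing} and \ref{sec:pf_fixed}.\end{proof}

For every curve along which the strong law holds, \eqref{eq:single} says that
\[
\limsup_{t\to\infty}\frac{|S_{J(t)}(t)-\Lambda_{J(t)}(t)|}{\sigma_{J(t)}\sqrt{2\Lambda_{J(t)}(t)\log(tJ(t))}}=1 .
\]
For constant $J$ this is a law of the iterated logarithm, and it gives the exact rate in the fixed-time strong law of \cite{AFGL}. The almost sure fluctuation result in \cite{AFL} is of a different kind: it concerns the limiting Gaussian sequence as $j\to\infty$.

\subsubsection{Proof ideas for Theorems \ref{thm:range} and \ref{thm:error}}

As in \cite{AFGL}, we condition on the mutation times. Then $S_j(t)$ is a sum of independent indicators, and for large $j$ the event $\{D_j(t)>x\}$ has probability roughly $e^{-x}$. A clone of size $j$ jumps at a rate of order $j$. One frequency therefore offers about $j$ chances per unit time for a deviation, and all frequencies up to $J$ offer about $J^2$. Chaining turns this count into an upper bound. For the lower bound, we observe the process at times $J^{-1+\eps}$ apart. Between observations each clone spreads over many sizes, so the conditional law of the next observation is again nearly Poisson, with nearly the same mean.

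\subsection{Random fitness at large detection sizes}

Theorem \ref{thm:range} reduces the SFS at detection to the single variable $Ye^{\lambda_0\tau_n}$. To describe it, put $\overline m_n=\sum_{j\ge n}m_j$. For $0<\alpha<1$, let $\mathcal L_\alpha=\Sigma^{-\alpha}$, where $\mathbb E[e^{-\theta\Sigma}]=e^{-\theta^\alpha}$; this is the Mittag-Leffler law. Let $\mathcal L_0$ be exponential with mean one.

\begin{theorem}\label{thm:size}
Fix $j\ge1$ and condition on $\Omega_0^\infty$.
\begin{enumerate}
\item If $\mathbb Q$ has an atom at $b_{\max}$, then $W=\lim e^{-\lambda_1t}Z_1(t)$ exists in $(0,\infty)$ and $n^{-\alpha}S_j(\tau_n)\to m_jYW^{-\alpha}$, almost surely.
\item In every other case, including that of unbounded support,
\begin{equation}\label{eq:ML}
\Gamma(1-\alpha)\,\overline m_n\,S_j(\tau_n)\Longrightarrow m_j\mathcal L_\alpha .
\end{equation}
No deterministic rescaling of $S_j(\tau_n)$ converges in probability to a limit in $(0,\infty)$, and no deterministic rescaling of $Z_1(t)$ converges almost surely to such a limit.
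\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{sec:pf_size}.\end{proof}

{\bf\em Comparison with earlier work.} Under the density assumption of \cite{AFGL}, their Proposition 1 gives $m_j\asymp j^{-1-\alpha}/\log j$. Thus $S_j(\tau_n)$ has order $n^\alpha\log n$. Remark 1 of \cite{AFGL} observes that a strong law at detection would need an almost sure limit for the rescaled mutant population. Point 2 shows that there is no such limit. The proof uses Laplace transforms, following Durrett et al.\ \cite{DFLMM}, who obtained a limit in distribution for $Z_1(t)$ in a semi-deterministic model. Without an atom at $b_{\max}$, every clone is eventually overtaken by a fitter one, a phenomenon studied in \cite{MMS}.

\subsection{The structure of the cutoff}

Following \cite{AFGL}, define
\[
j_k^-(t)=\min\{j:S_j(t)\le k\},\qquad j_k^+(t)=\max\{j:S_j(t)\ge k\},
\]
with $\max\emptyset=0$. The first sparse frequency oscillates between two explicit multiples of a single function.

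\begin{theorem}\label{thm:gap}
Let $\mathbb Q$ be arbitrary, and let $G(t)=\max\{j:\Lambda_j(t)\ge\gamma t\}$. For every $k\ge0$, almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:gap}
\liminf_{t\to\infty}\frac{j_k^-(t)}{G(t)}=2^{-1/(1+\alpha)},\qquad \limsup_{t\to\infty}\frac{j_k^-(t)}{G(t)}=1 .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:pf_gap}.\end{proof}

In the deterministic model, $G(t)\sim(c_*Y/(\gamma t))^{1/(1+\alpha)}e^{\gamma t}$. The last crowded frequency oscillates much more widely. Put
\[
\psi_2(j)=j^{3/2},\qquad\psi_3(j)=\frac{j^2}{\log(j+1)},\qquad\psi_k(j)=j^2\quad(k\ge4).
\]

\begin{theorem}\label{thm:tie}
Consider the deterministic model, fix $k\ge2$, and condition on $\Omega_0^\infty$.
\begin{enumerate}
\item For any frequency curve $J$, the event that $j_k^+(t)\ge J(t)$ at arbitrarily large times has probability zero or one according as
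\begin{equation}\label{eq:test}
\int_0^\infty\psi_k(J(t))\Big(\frac{e^{\lambda_0t}}{J(t)^{1+\alpha}}\Big)^kdt
\end{equation}
converges or diverges.
\item Almost surely,
\begin{equation}\label{eq:tie_lower}
\liminf_{t\to\infty}\frac{t\,j_k^+(t)^{k(1+\alpha)-1}}{(c_*Ye^{\lambda_0t})^k}=\frac1{k!\,k\lambda_0}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}See Sections \ref{sec:pf_test} and \ref{sec:pf_lower}.\end{proof}

\begin{corollary}\label{cor:exp}
Consider the deterministic model. For $k\ge2$ let $\rho_k=\max\{k-2,(k-1)/2\}$. Almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:exp}
\begin{aligned}
\liminf_{t\to\infty}\frac{\log j_k^+(t)}t&=\theta_k^-:=\frac{k\lambda_0\lambda_1}{k\lambda_0+(k-1)\lambda_1},\\
\limsup_{t\to\infty}\frac{\log j_k^+(t)}t&=\theta_k^+:=\frac{k\lambda_0\lambda_1}{k\lambda_0+\rho_k\lambda_1}.
\end{aligned}
\end{equation}
Moreover, \eqref{eq:gap}, \eqref{eq:tie_lower} and \eqref{eq:exp} remain true when $t$ runs only through the times $\tau_n$. In particular, $\log j_k^+(\tau_n)/\log n$ has lower limit $\theta_k^-/\lambda_1$ and upper limit $\theta_k^+/\lambda_1$.
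\end{corollary}
\begin{proof}See Section \ref{sec:pf_cor}.\end{proof}

Letting $k\to\infty$ recovers Theorem 2 of \cite{AFGL}. That limit is unnecessary for $j_k^-$. It cannot be avoided for $j_k^+$, because $\gamma<\theta_k^-<\theta_k^+$ for every $k\ge2$.

\subsubsection{Proof ideas for Theorems \ref{thm:gap} and \ref{thm:tie}}

A frequency near $J$ is empty with probability about $e^{-\Lambda_J}$. Empty frequencies are therefore always present when $Je^{-\Lambda_J}$ is large, and they appear from time to time when $J^2e^{-\Lambda_J}$ is large. This accounts for the factor $2$ in \eqref{eq:gap}.

For Theorem \ref{thm:tie}, the differences between the sizes of $k$ clones behave like a random walk in dimension $k-1$. Recurrence in dimensions one and two makes the ties cluster in time, which explains the special forms of $\psi_2$ and $\psi_3$. We refine the occupation-time argument of \cite{AFGL} by counting all returns to the tie, and we prove a matching variance bound. The lower envelope \eqref{eq:tie_lower} uses the Lov\'asz local lemma.

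\section{Discussion}

\textbf{Where the power law can be used.} Along a single trajectory, the unbinned SFS follows its limiting shape as long as the expected count per frequency is large compared with $t$. For example, Theorem \ref{thm:range} gives $\log_2(S_{J(t)}(t)/S_{2J(t)}(t))\to1+\alpha$ almost surely on $\Omega_0^\infty$ for every unbounded curve in this range. This estimates $\lambda_0/\lambda_1(b_{\max})$ without knowledge of any other parameter.

\textbf{Remaining questions.} Theorem \ref{thm:tie} and Corollary \ref{cor:exp} are proved only for deterministic fitness. With random fitness, tied clones drift apart, and we expect the weights $\psi_2$ and $\psi_3$ to change. We have also not attempted an integral test for $j_k^-$ that would refine the constants in \eqref{eq:gap}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary tools}

\subsubsection{Single clones and mutation times}

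Let $p_s(i,j|b)$ be the transition function of a clone with fitness advance $b$. Let $f_j(s)$ be the mean rate, averaged over $B$, at which a clone of age $s$ jumps into or out of size $j$. Let $dP_j$ be the signed measure with distribution function $P_j$; for $j=1$ it has an atom at $0$.

\begin{lemma}\label{lem:clone}
The following hold for all $j\ge1$.
\begin{enumerate}
\item[(a)] The sequence $m_j$ is decreasing, summable and regularly varying with index $-1-\alpha$. In the deterministic model it satisfies \eqref{eq:cstar}.
\item[(b)] $\int e^{-u\lambda_0s}|dP_j(s)|\le Cj^{-1-u\alpha}$ for $u\in\{1/2,1\}$.
\item[(c)] $\int_0^\infty P_j\le C/j$, $\int_0^\infty f_j\le C$, and $\int_0^\infty e^{-\lambda_0s}f_j(s)\,ds\le Cj^{-\alpha}$.
\item[(d)] $P_j(s|b)\le1/j$ and $p_s(i,j|b)\le C\big(1+j(e^{\lambda_1(b)s}-1)\big)^{-1/2}$, uniformly in $i,s,b$.
\end{enumerate}
\end{lemma}

For $s\in\mathbb R$, put $\mathcal E(s)=M_s-\nu Ye^{\lambda_0s}/\lambda_0$ and $\omega(s)=e^{\lambda_0s/2}\sqrt{\log(s\vee2)}$.

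\begin{lemma}\label{lem:env}
Almost surely on $\Omega_0^\infty$, there is a finite random $C$ such that
\begin{align}
&M_s\le Ce^{\lambda_0s},\qquad|\mathcal E(s)|\le C\omega(s)&&(s\in\mathbb R),\label{eq:E1}\\
&M_t-M_s\le C\big(e^{\lambda_0t}(t-s)+t+1\big)&&(0\le s\le t),\label{eq:E2}\\
&\limsup_{t\to\infty}\sup_{0\le u\le\zeta}|\mathcal E(t+u)-\mathcal E(t)|/\omega(t)\le C\sqrt\zeta&&(0<\zeta\le1).\label{eq:E3}
\end{align}
\end{lemma}

Both lemmas are proved in the Appendix.

\subsubsection{Conditioning on the mutation times}

An \emph{environment} is a realization of $Z_0$ and $(T_i)$ that has $Y>0$ and satisfies Lemma \ref{lem:env}. Unless we say otherwise, we fix an environment and work with the conditional law $\bP$. Under $\bP$, the numbers $Y$ and $T_i$ are constants and the clones $(B_i,X_i)$ are independent. Constants and frequency curves may depend on the environment. An event with $\bP$-probability one in every environment holds almost surely on $\Omega_0^\infty$.

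Let $\mathcal G_t$ be generated by the fitnesses and histories, up to time $t$, of the clones founded by time $t$. Put
\[
\tL_j(t)=\bE[S_j(t)],\qquad \bS_j(t)=S_j(t)-\tL_j(t).
\]
Let $F_j(I)$ be the expected number of jumps into or out of size $j$ during an interval $I$, not counting the founding of clones. The measure $F_j$ has no atoms.

\begin{lemma}\label{lem:mean}
For $j\ge1$, $t\ge2$, $n\ge1$ and intervals $I\subseteq[n,n+1]$,
\begin{align}
\tL_j(t)&\le Ce^{\lambda_0t}j^{-1-\alpha},\label{eq:Q0}\\
|\tL_j(t)-\Lambda_j(t)|&\le C\omega(t)j^{-1-\alpha/2}\le Cj^{-1/3}\sqrt{\Lambda_j(t)\log t},\label{eq:Q1}\\
F_j(I)&\le C\big(e^{\lambda_0n}j^{-\alpha}|I|+n\big).\label{eq:Q2}
\end{align}
\end{lemma}
\begin{proof}
Since $\tL_j(t)=\sum_iP_j(t-T_i)$, Fubini's theorem gives
\begin{equation}\label{eq:parts}
\tL_j(t)=\int M_{t-u}\,dP_j(u),\qquad \tL_j(t)-\Lambda_j(t)=\int\mathcal E(t-u)\,dP_j(u).
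\end{equation}
Now \eqref{eq:Q0} and \eqref{eq:Q1} follow from \eqref{eq:E1}, Lemma \ref{lem:clone}(b) and $m_j\ge cj^{-4/3-\alpha}$. For \eqref{eq:Q2}, write $F_j(I)=\int_0^\infty f_j(s)\,\#\{i:T_i+s\in I\}\,ds$ and use \eqref{eq:E2} with Lemma \ref{lem:clone}(c).
\end{proof}

\subsubsection{Sums of indicators}

We use four standard facts.
\begin{itemize}
\item If $X$ is a sum of independent indicators, then $\mathbb P(H(X,\mathbb EX)>x)\le2e^{-x}$ (Chernoff's bound) and $\mathbb P(X\ge r)\le(\mathbb EX)^r/r!$.
\item A sum of independent centered variables bounded by $\delta$, with variance at most $V$, exceeds $C(\sqrt{Vx}+\delta x)$ in absolute value with probability at most $2e^{-x}$ (Bernstein's inequality).
\item If balls are placed in boxes independently, with arbitrary laws, then the box counts are negatively associated \cite{DR}. Consequently, if $N$ is the number of boxes whose counts lie above prescribed levels, or the number whose counts lie below prescribed levels, then
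\begin{equation}\label{eq:NA}
\mathbb E[z^N]\le e^{-(1-z)\mathbb EN}\quad(0<z\le1),\qquad \mathbb P(N=0)\le e^{-\mathbb EN}.
\end{equation}
\item Almost surely, an adapted sequence of events occurs infinitely often if and only if the sum of their conditional probabilities given the preceding step diverges (L\'evy's Borel--Cantelli lemma).
\end{itemize}
We also need two elementary properties of the rate function.

\begin{lemma}\label{lem:stable}
Given $\eps,A>0$, there are $\eta,C>0$ with the following property. Suppose that $s,s'\ge0$, $0<x\le A\Lambda$ and $H(s,\Lambda)\le x$. Then $|s-\Lambda|\le C\sqrt{\Lambda x}$. If also
\[
|\Lambda'/\Lambda-1|\le\eta\quad\text{and}\quad|(s'-\Lambda')-(s-\Lambda)|\le\eta\sqrt{\Lambda x},
\]
then $H(s',\Lambda')\le(1+\eps)x$.
\end{lemma}
\begin{proof}
With $z=s/\Lambda-1$ we have $H(s,\Lambda)=\Lambda z^2\chi(z)$, where $\chi$ is continuous and positive on $[-1,\infty)$. The bound $h(1+z)\le A$ confines $z$ to a compact set, so $|z|\le C\sqrt{x/\Lambda}$. The number $z'=s'/\Lambda'-1$ satisfies $|z'-z|\le C\eta\sqrt{x/\Lambda}$. Uniform continuity of $\chi$ on compact sets finishes the proof.
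\end{proof}

\begin{lemma}\label{lem:tilt}
Given $\eps>0$ and $U>1$, there are $\delta,c>0$ with the following property. If $X$ is a finite sum of independent indicators, each of mean at most $\delta$, and $\Lambda=\mathbb EX\ge1/4$, then
\[
\mathbb P(X\ge u\Lambda)\ge c\,e^{-(1+\eps)\Lambda h(u)}\qquad(1\le u\le U).
\]
\end{lemma}
\begin{proof}
Choose $A$ with $A^2\ge2U'$, where $U'=U+2A$. Put $w=u+A\Lambda^{-1/2}\le U'$ and take $\delta<1/U'$. After tilting by $e^{\theta X}$ with $\theta\ge0$, the mean of $X$ is at least $\Lambda e^\theta/(1+\delta(e^\theta-1))$. So for $1\le z\le w$, the tilt $\theta(z)$ that gives mean $z\Lambda$ satisfies
\[
e^{\theta(z)}-1\le\frac{z-1}{1-\delta U'},\qquad\text{and hence}\qquad\theta(z)\le\frac{\log z}{1-\delta U'}.
\]
Under the tilt $\theta(w)$ the variance is at most $w\Lambda$, so $|X-w\Lambda|\le A\sqrt\Lambda$ with probability at least $1/2$. Differentiating in $w$ shows that $w\Lambda\theta(w)-\log\mathbb E[e^{\theta(w)X}]=\Lambda\int_1^w\theta(z)\,dz$. Undoing the tilt gives
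\[
-\log\big(2\mathbb P(X\ge u\Lambda)\big)\le\frac{\Lambda h(w)+A\sqrt\Lambda\log w}{1-\delta U'}\le\frac{\Lambda h(u)+2A\sqrt\Lambda\log w}{1-\delta U'}.
\]
Finally, $\sqrt\Lambda\log w\le\sqrt\Lambda(u-1)+A\le C\sqrt{\Lambda h(u)}+A$. The claim follows for small $\delta$.
\end{proof}

\subsection{The range of the strong law and its error}

\subsubsection{An upper bound valid at all times}

Write $\osc_j(I)=\sup_{s,t\in I}|\bS_j(t)-\bS_j(s)|$.

\begin{lemma}\label{lem:osc}
Let $I$ be a bounded interval with $F_j(I)\le\phi$. Then $\bP(\osc_j(I)\ge r+\phi)\le\phi^r/r!$ for integers $r\ge1$. If $\phi,x\ge1$, then, with an absolute constant $C$,
\[
\bP\big(\osc_j(I)>C\sqrt{\phi x}+C(x+\log\phi)^2\big)\le Ce^{-x}.
\]
\end{lemma}
\begin{proof}
We have $\bS_j=\sum_i(\xi_i-\bE\xi_i)$, where $\xi_i(t)=\mathbf 1\{X_i(t\vee T_i)=j\}$. Let $N$ count the $\xi_i$ that are not constant on $I$. It is a sum of independent indicators with mean at most $\phi$, and $\osc_j(I)\le N+\bE N$. This gives the first bound.

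For the second, let $L=\lceil\log_2\phi\rceil$. For $0\le l\le L$, split $I$ into $2^l$ intervals of equal $F_j$-measure, using nested partitions. The increment of $\bS_j$ over an interval of level $l$ has variance at most $\phi2^{-l}$. By Bernstein's inequality, its absolute value is at most $C(\sqrt{\phi2^{-l}(x+l)}+x+l)$, except with probability $2e^{-x-l}$. By the first bound, the oscillation on an interval of level $L$ is at most $x+L+2$, except with probability $Ce^{-x-L}$. Take a union bound over all these intervals and sum the estimates over $l$.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $\eps\in(0,1)$ and $\kappa>0$. There are $C$ and $j_0$ such that the following holds for large $n$. If $\Lambda_j(n)\ge\kappa n$, $I\subseteq[n,n+1]$ is an interval, and $\log(nj)\le x\le4\log(nj)$, then
\[
\bP\Big(\sup_{t\in I}D_j(t)>A_jx\Big)\le Cj^\eps(1+j|I|)e^{-x},
\]
where $A_j=1+\eps$ for $j\ge j_0$ and $A_j=C$ for $j<j_0$.
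\end{proposition}
\begin{proof}
Put $\Lambda=\Lambda_j(n)$. Since $m_j\le C/j$, we have $x\le Cn\le C\Lambda$. By \eqref{eq:Q2} and regular variation, $F_j(I)\le C(\Lambda j^{1+\eps/2}|I|+n)$. Fix a small $\eta>0$ and set
\[
\phi=\eta^2\Lambda\ \text{ if }\Lambda\ge n^5,\qquad\phi=j^{-\eps/4}\ \text{ if }\Lambda<n^5 .
\]
In the second case $j\ge e^{cn}$. In both cases we can therefore cut $I$ into at most $C_\eta j^\eps(1+j|I|)$ cells, each of length at most $\eta$ and $F_j$-measure at most $\phi$.

On a given cell, the oscillation of $\bS_j$ is at most $C\eta\sqrt{\Lambda x}$, except with probability $Ce^{-x}$. In the first case this follows from the second bound of Lemma \ref{lem:osc}, because $(x+\log\phi)^2\le Cn^2\ll\sqrt\Lambda$. In the second case it follows from the first bound, with a constant $r$ so large that $\phi^r\le e^{-x}$.

Fix a point $t^*$ in the cell. Except with probability $2e^{-x}$, we have $H(S_j(t^*),\tL_j(t^*))\le x$. Off both exceptional events, \eqref{eq:Q1} shows that for all $t$ in the cell,
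\[
\Big|\frac{\Lambda_j(t)}{\tL_j(t^*)}-1\Big|\le C\eta,\qquad|S_j(t)-\Lambda_j(t)-\bS_j(t^*)|\le C(\eta+j^{-1/3})\sqrt{\Lambda x}.
\]
For small $\eta$ and large $j_0$, Lemma \ref{lem:stable} gives $D_j(t)\le(1+\eps)x$ when $j\ge j_0$. For every $j$ we get $|S_j(t)-\Lambda_j(t)|\le C\sqrt{\Lambda x}$, and so $D_j(t)\le Cx$ because $h(u)\le(u-1)^2$. A union bound over the cells completes the proof.
\end{proof}

Take $I=[n,n+1]$ and $x=(2+2\eps)\log j+2\log n$. The resulting probabilities are summable over $(j,n)$. After renaming $\eps$, we conclude that for all $\eps,\kappa>0$, almost surely for all large $t$,
\begin{equation}\label{eq:envelope}
D_j(t)\le(2+\eps)\log j+C\log t\qquad\text{whenever }\Lambda_j(t)\ge\kappa t .
\end{equation}

\subsubsection{Repeated trials and abundant events}

Let $J$ be an unbounded frequency curve and let $\eps\in(0,1)$. Define \emph{trial times} by
\[
t_0=2,\qquad t_{m+1}=t_m+\Delta_m,\qquad\Delta_m=J(t_m)^{-1+\eps}.
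\]
They tend to infinity, and $\sum_m\Delta_mt_m^{-r}$ is finite exactly when $r>1$. When discussing trial $m$ we write $J=J(t_m)$, $\Lambda_j=\Lambda_j(t_m)$ and
\[
\ell=\log(t_mJ),\qquad\pi_{ij}=\bP(X_i(t_m)=j\mid\mathcal G_{t_{m-1}}),\qquad\hL_j=\sum_i\pi_{ij}.
\]
Given $\mathcal G_{t_{m-1}}$, the sizes $X_i(t_m)$ are independent, and $\pi_{ij}$ is a function of clone $i$ alone. Since $\Delta_{m-1}\ge\Delta_m$, Lemma \ref{lem:clone}(d) gives
\begin{equation}\label{eq:delta}
\pi_{ij}\le\delta_m:=CJ^{-\eps/2}\qquad\text{for all $i$ and all }j\ge J/2 .
\end{equation}
This includes the clones founded after $t_{m-1}$, for which $\pi_{ij}\le1/j$.

\begin{lemma}\label{lem:refresh}
Suppose that $\Lambda_{J(t)}(t)\ge1/2$ for large $t$. Almost surely as $m\to\infty$, uniformly in $J/2\le j\le J$,
\[
\hL_j-\Lambda_j=o\big(\min\{\Lambda_j,\sqrt{\Lambda_j\ell}\}\big).
\]
\end{lemma}
\begin{proof}
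The variable $\hL_j$ is a sum of independent terms in $[0,\delta_m]$, and its mean is $\tL_j=\tL_j(t_m)$. By Bernstein's inequality,
\[
|\hL_j-\tL_j|\le C\Big(\sqrt{\delta_m\ell\tL_j}+\delta_m\ell\Big)
\]
except with probability $2e^{-3\ell}$. The sum of these probabilities over $j$ and $m$ is at most $2\sum_m\Delta_mt_m^{-3}<\infty$. Next, $\ell\le Ct_m$, and at least one of $J$ and $\Lambda_J$ exceeds $e^{ct_m}$. Hence $J^{-r}\ell/\Lambda_j\to0$ for every $r>0$. Combining this with \eqref{eq:Q1} and \eqref{eq:delta} proves the lemma.
\end{proof}

Trial times produce events that occur infinitely often. The next lemma produces events that occur at all large times.

\begin{lemma}\label{lem:abundant}
Let $J$ be a frequency curve with $\log J(t)=\mathcal O(t)$. Let $\mathcal A_j(t)$, $j\le J(t)$, be sets such that the non-empty ones are all of the form $[x,\infty)$ or all of the form $[0,x]$. Suppose that $\sum_j\bP(S_j(t)\in\mathcal A_j(t))\ge t^3$ for large $t$. Then almost surely, for every large $t$, there are $t^*$ and $j$ with
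\[
|t-t^*|\le e^{-2\lambda_0t},\qquad J(t^*)=J(t),\qquad S_j(t)\in\mathcal A_j(t^*).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:E1} and \eqref{eq:Q2}, we can cut $[n,n+1)$ into at most $e^{Cn}$ intervals, some possibly single points, with three properties. Each has length at most $e^{-2\lambda_0(n+1)}$; both $J$ and $M$ are constant on it; and its measure under $\sum_{j\le J(n+1)}F_j$ is at most one. Choose a point $t^*$ in each interval.

By \eqref{eq:NA} with $z=1/2$, at least $n^3/2$ indices satisfy $S_j(t^*)\in\mathcal A_j(t^*)$, except with probability $e^{-cn^3}$. Except with probability $1/(n^2)!$, fewer than $n^2$ clones enter or leave a size in $[1,J(n+1)]$ during the interval. In that case, at any time in the interval, at most $2n^2$ of the counts differ from their values at $t^*$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:error} for unbounded curves}\label{sec:pf_growing}

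Here $\sigma_{J(t)}\to1$. The hypothesis gives $\log(tJ(t))\le Ct\le C\Lambda_j(t)$ for $j\le J(t)$ and large $t$. Thus Lemmas \ref{lem:stable} and \ref{lem:tilt} apply below with fixed $A$ and $U$.

\emph{Upper bounds.} Apply Proposition \ref{prop:upper} to each non-empty interval $I_{j,n}=\{t\in[n,n+1):J(t)=j\}$, with $x=(1+2\eps)\log(nj)$. Since $\sum_j|I_{j,n}|=1$,
\[
\sum_{j,n}j^\eps(1+j|I_{j,n}|)(nj)^{-1-2\eps}<\infty .
\]
This proves the upper bound in \eqref{eq:single}.

Now suppose that $\log J(t)\gg\log t$. The upper limit in \eqref{eq:max} is at most $2$ by \eqref{eq:envelope}. At an integer time $n$, Chernoff's bound gives
\[
\bP\Big(\max_{j\le J(n)}H(S_j(n),\tL_j(n))>(1+\eps)\log J(n)\Big)\le2J(n)^{-\eps},
\]
which is summable. By \eqref{eq:Q1} and Lemma \ref{lem:stable}, the lower limit in \eqref{eq:max} is at most $1$.

\emph{Lower bounds on the upper limits.} Fix a small $\eps>0$ and $\rho\in(0,2]$. At trial $m$, for $J/2\le j\le J$, choose $u_j\ge1$ with $\hL_jh(u_j)=\rho\ell$. Let $E_j=\{S_j(t_m)\ge u_j\hL_j\}$. By \eqref{eq:delta} and Lemmas \ref{lem:tilt} and \ref{lem:refresh}, almost surely for large $m$,
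\[
\bP(E_j\mid\mathcal G_{t_{m-1}})\ge ce^{-(1+\eps)\rho\ell}.
\]
On $E_j$ we have $D_j(t_m)\ge(\rho-o(1))\ell$, by Lemmas \ref{lem:stable} and \ref{lem:refresh}.

With $\rho=1-2\eps$, the conditional probability of $E_J$ is at least $c\Delta_mt_m^{-1+\eps}$. These terms have infinite sum, so L\'evy's lemma completes the proof of \eqref{eq:single}.

If $\log J(t)\gg\log t$, take $\rho=2-3\eps$. Each $E_j$ then has conditional probability at least $cJ^{-2+\eps}$. By \eqref{eq:NA}, their union has conditional probability at least $c\Delta_m$. So the upper limit in \eqref{eq:max} equals $2$.

\emph{Lower bound on the lower limit.} For $J(t)/2\le j\le J(t)$, let $\mathcal A_j(t)=[u_j\tL_j(t),\infty)$, where $u_j\ge1$ solves $\tL_j(t)h(u_j)=(1-2\eps)\log J(t)$. Let the other sets be empty. By Lemmas \ref{lem:clone}(d) and \ref{lem:tilt}, the corresponding probabilities sum to at least $cJ(t)^\eps\ge t^3$. In the conclusion of Lemma \ref{lem:abundant}, \eqref{eq:Q1} gives $\Lambda_j(t)-\tL_j(t^*)=o(\sqrt{\Lambda_j(t)\log J(t)})$. Applying Lemma \ref{lem:stable} and letting $\eps\to0$, we obtain
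\begin{equation}\label{eq:window}
\liminf_{t\to\infty}\frac{\max_{J(t)/2\le j\le J(t)}D_j(t)}{\log J(t)}\ge1 .
\end{equation}
This completes the proof of \eqref{eq:max}.\qed

\subsubsection{Proof of Theorem \ref{thm:error} for bounded curves}\label{sec:pf_fixed}

A bounded curve is eventually equal to some $j$. We must show that, almost surely on $\Omega_0^\infty$,
\begin{equation}\label{eq:LIL}
\limsup_{t\to\infty}\frac{|S_j(t)-\Lambda_j(t)|}{\sqrt{2Y}\,\omega(t)}=\sigma_j\sqrt{m_j}.
\end{equation}
We begin under the unconditional law $\mathbb P$. For $u\in\mathbb R$, define
\[
g(u)=\nu\int_u^\infty e^{\lambda_0(u-r)}P_j(r)\,dr .
\]
This function is bounded. It equals $m_je^{\lambda_0u}$ for $u\le0$ and $m_je^{\lambda_0u}-\mathbb E[S_j(u)]$ for $u\ge0$. Let $\mathcal H_s$ contain the type-0 process and the mutation times up to time $s$, together with the entire trajectories of the clones founded by then. By the branching property,
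\[
\mathcal M^t_s:=\mathbb E[S_j(t)-\Lambda_j(t)\mid\mathcal H_s]=\#\{i:T_i\le s,\ X_i(t)=j\}-Z_0(s)g(t-s).
\]
This martingale in $s$ has bounded initial value and bounded jumps, and its limit is $S_j(t)-\Lambda_j(t)$. Adding the contributions of type-0 births, deaths and the two kinds of mutation gives
\[
d\langle\mathcal M^t\rangle_s=Z_0(s)\Phi(t-s)\,ds,\qquad \Phi=\nu P_j+2\mu P_jg+(a(1-v)+d+\mu)g^2 .
\]
For a Borel set $U\subseteq\mathbb R$, put $V(U)=\int_Ue^{-\lambda_0u}\Phi(u)\,du$. Fubini's theorem gives $V(\mathbb R)=m_j\sigma_j^2$. Let $\mathcal M^t(U)=\int_0^\infty\mathbf 1_U(t-s)\,d\mathcal M^t_s$. By dominated convergence, its predictable quadratic variation is almost surely $(YV(U)+o(1))e^{\lambda_0t}$.

We use Freedman's inequality in continuous time \cite{DvZ}. For a locally square-integrable martingale $\mathcal M$ that starts at $0$ and has jumps bounded by $C$, it states that
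\[
\mathbb P\big(\sup_s|\mathcal M_s|\ge z,\ \langle\mathcal M\rangle_\infty\le w\big)\le2e^{-z^2/(2w+2Cz)} .
\]
Take $w=ye^{\lambda_0t}$ with $y>0$ rational, and $z^2=2(1+\eps)w\log t$. For each $\zeta>0$, the Borel--Cantelli lemma yields
\begin{equation}\label{eq:grid}
\limsup_{t\to\infty,\ t\in\zeta\mathbb N}\frac{|\mathcal M^t(U)|}{\sqrt{2Y}\,\omega(t)}\le\sqrt{V(U)}\qquad\text{a.s. on }\Omega_0^\infty .
\end{equation}

To fill the gaps of the grid, let $1/\zeta$ be an integer and fix the environment. Lemma \ref{lem:osc}, with $\phi=C\zeta e^{\lambda_0t}$ and $x=2\log t$, shows that $\osc_j([t,t+\zeta])\le C\sqrt\zeta\,\omega(t)$ for all large $t\in\zeta\mathbb N$. The oscillation of $\tL_j-\Lambda_j$ obeys the same bound. This follows from \eqref{eq:parts}, \eqref{eq:E3} and the reverse Fatou lemma, with domination supplied by \eqref{eq:E1} and Lemma \ref{lem:clone}(b). Taking $U=\mathbb R$ and letting $\zeta\to0$ proves the upper bound in \eqref{eq:LIL}.

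For the lower bound we use the Berry--Esseen method of Heyde and Leslie \cite{HL}. Let $U=[-L,L)$ and $t\in2L\mathbb N$. The variable $\mathcal M^t(U)$ is $\mathcal H_{t+L}$-measurable. Given $\mathcal H_{t-L}$, it is a sum of $Z_0(t-L)$ independent copies of
\[
S_j(L)-Z_0(2L)g(-L)+g(L).
\]
These have mean zero, variance $e^{\lambda_0L}V(U)$ and finite third moment. For large $t$, the Berry--Esseen theorem therefore gives
\[
\mathbb P\Big(\mathcal M^t(U)\ge\sqrt{2(1-\eps)Z_0(t-L)e^{\lambda_0L}V(U)\log t}\ \Big|\ \mathcal H_{t-L}\Big)\ge\frac1t-\frac{C}{\sqrt{Z_0(t-L)}} .
\]
By L\'evy's lemma, these events occur infinitely often on $\Omega_0^\infty$. Together with \eqref{eq:grid} for $U^c$, this shows that the left side of \eqref{eq:LIL} is at least $\sqrt{(1-\eps)V(U)}-\sqrt{V(U^c)}$. Let $L\to\infty$ and $\eps\to0$.\qed

\subsubsection{Proof of Theorem \ref{thm:range}}\label{sec:pf_range}

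For $\kappa>0$, let $G_\kappa(t)=\max\{j:\Lambda_j(t)\ge\kappa\gamma t\}$. This is a frequency curve for large $t$. Regular variation gives
\begin{equation}\label{eq:Gk}
\log G_\kappa(t)\sim\gamma t,\qquad\Lambda_{G_\kappa(t)}(t)\sim\kappa\gamma t,\qquad G_\kappa(t)\sim\kappa^{-1/(1+\alpha)}G(t).
\end{equation}

\emph{Sufficiency.} By \eqref{eq:envelope}, almost surely for large $t$ we have $h(S_j(t)/\Lambda_j(t))\le Ct/\Lambda_j(t)$ whenever $\Lambda_j(t)\ge t$. Since $m_j$ is decreasing, this proves sufficiency in both points.

\emph{Necessity in Point 1.} Apply \eqref{eq:window} to $G_\kappa$ for every integer $\kappa\ge1$. In that window $\Lambda_j(t)\le C\kappa t$. So there are $c_\kappa>0$ such that, almost surely, $\max_{j\le G_\kappa(t)}|S_j(t)/\Lambda_j(t)-1|\ge c_\kappa$ for all large $t$. If the right side of \eqref{eq:range} fails, then for some $\kappa$ we have $J_n>G_\kappa(t_n)$ infinitely often. Hence the left side fails too.

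\emph{Necessity in Point 2.} Suppose that $\Lambda_{J(s_r)}(s_r)\le Cs_r$ along a sequence $s_r\to\infty$. Then $J$ is unbounded. Whenever $\Lambda_{J(t)}(t)<1/2$, the ratio $S_{J(t)}(t)/\Lambda_{J(t)}(t)$ is zero or exceeds two. So we may assume that $\Lambda_{J(t)}(t)\ge1/2$ for large $t$.

Use the trial times with $\eps=1/2$. For $t_m\in[s_r,s_r+2]$ and large $r$, monotonicity of $J$ gives $\Lambda_J\le Ct_m$, and hence $\log J\ge ct_m$. By Lemma \ref{lem:refresh}, $\hL_J\sim\Lambda_J$ and $\hL_J\le C_1\log J$ at these trials. Choose $u>1$ with $2C_1h(u)\le1/2$. Lemma \ref{lem:tilt} gives
\[
\bP\big(S_J(t_m)\ge u\hL_J\mid\mathcal G_{t_{m-1}}\big)\ge cJ^{-1/2}=c\Delta_m .
\]
The sum of $\Delta_m$ over the trials in $[s_r,s_r+2]$ is at least one. By L\'evy's lemma, the upper limit of the ratio is almost surely at least $u$.\qed

\subsection{Random fitness at large detection sizes}\label{sec:pf_size}

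We first record that the total population grows almost monotonically.

\begin{lemma}\label{lem:tau}
Almost surely on $\Omega_0^\infty$, for all large $n$,
\[
\inf_{t\ge\tau_n}Z(t)>n-\sqrt n,\qquad\tau_{n+1}-\tau_n\le(\log n)^2/n .
\]
\end{lemma}
\begin{proof}
Under $\mathbb P$, the process $Z$ jumps up at rate at least $aZ$ and down at rate $dZ$. Fix $z\in(d/a,1)$ and put $c=(1-z)(a-d/z)$. Then $z^{Z(t)}\exp(c\int_0^tZ)$ is a non-negative supermartingale. Start it at $\tau_n$. The probability that $Z$ ever falls to $n-\sqrt n$ or below is at most $z^{\sqrt n}$. The probability that it stays in $(n/2,n]$ for a time $u$ is at most $e^{-cnu/2}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
By Theorem \ref{thm:range}, $S_j(\tau_n)\sim m_jYe^{\lambda_0\tau_n}$ almost surely.

\emph{Point 1.} Let $X_i^*=\sup_te^{-\lambda_1t}X_i(t)$. The usual martingale of a clone with fitness advance $b$ has second moment at most $1+(a+b+d)/\lambda_1(b)\le C$. Doob's inequality thus gives $\bE X_i^*\le Ce^{-\lambda_1T_i}$. By \eqref{eq:E1} and Jensen's inequality,
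\begin{equation}\label{eq:Xstar}
\sum_i(X_i^*)^\rho<\infty\quad\text{a.s., for every }\rho\in(\alpha,1].
\end{equation}
By dominated convergence, $W$ exists and is finite. It is positive because infinitely many clones have $B_i=b_{\max}$ and survive. Hence $n\sim We^{\lambda_1\tau_n}$, and the claim follows.

\emph{Point 2.} Fix $x,\theta>0$ and define $t_n$ by $\Gamma(1-\alpha)\overline m_nYe^{\lambda_0t_n}=x$. By Karamata's theorems \cite[Proposition 1.5.9b, Theorem 1.5.11 and Corollary 8.1.7]{BGT}, the tail $\overline m_n$ is regularly varying with index $-\alpha$, and
\begin{equation}\label{eq:karamata}
\sum_lm_l(1-e^{-\theta l/n})\sim\Gamma(1-\alpha)\theta^\alpha\,\overline m_n .
\end{equation}
In particular, $t_n\to\infty$ and $t_n=(\alpha/\lambda_0+o(1))\log n$. Thus $Z_0(t_n)=o(n)$. Since $B<b_{\max}$ almost surely, we also have $e^{\lambda_1(B)t_n}=o(n)$ almost surely.

Let $g_n(s)=\sum_lP_l(s)(1-e^{-\theta l/n})$. For each fixed $u$,
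\begin{equation}\label{eq:null}
g_n(t_n+u)\le\mathbb E\big[\min\{1,\theta e^{\lambda_1(B)(t_n+u)}/n\}\big]\to0 .
\end{equation}
Given $B=b$, the analogue of $g_n$ solves the backward equation $g'=\lambda_1(b)g-(a+b)g^2$ with $g(0)=1-e^{-\theta/n}$. It is increasing once $g(0)<1-d/a$. So $g_n$ is non-decreasing on $\mathbb R$ for large $n$. As in \eqref{eq:parts},
\[
\sum_ig_n(t_n-T_i)=Ye^{\lambda_0t_n}\sum_lm_l(1-e^{-\theta l/n})+\int\mathcal E(t_n-s)\,dg_n(s).
\]
The first term tends to $x\theta^\alpha$ by \eqref{eq:karamata}. For the second, \eqref{eq:E1} gives $|\mathcal E(s)|\le\eps e^{\lambda_0s}+C_\eps\min\{1,e^{\lambda_0s}\}$. Its absolute value is therefore at most $C\eps+C_\eps(g_n(t_n+u)+e^{-\lambda_0u})$ for every $\eps,u>0$, so it tends to zero. Using \eqref{eq:null} once more,
\[
\bE\big[e^{-\theta Z_1(t_n)/n}\big]=\prod_i\big(1-g_n(t_n-T_i)\big)\to e^{-x\theta^\alpha}.
\]

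Thus $Z_1(t_n)/n$ and $Z(t_n)/n$ converge in law on $[0,\infty]$. If $\alpha>0$, the limit is $x^{1/\alpha}\Sigma$. If $\alpha=0$, it is $0$ with probability $e^{-x}$ and $\infty$ otherwise. In both cases it has no atom at $1$, and it is less than $1$ with probability $\mathbb P(\mathcal L_\alpha>x)$. Put $\Xi_n=\Gamma(1-\alpha)\overline m_nYe^{\lambda_0\tau_n}$. Lemma \ref{lem:tau} now gives
\[
\bP(\Xi_n>x)=\bP(\tau_n>t_n)\to\mathbb P(\mathcal L_\alpha>x).
\]
Averaging over the environment proves \eqref{eq:ML}.

Any fixed finite set of clones contributes $o(n)$ to $Z_1(t_n)$. So these limits are unchanged by conditioning on an event determined by finitely many clones. By approximation, they are unchanged by conditioning on any event of positive probability, under $\bP$ or under $\mathbb P(\cdot\,|\,\Omega_0^\infty)$.

Suppose that $\Xi_n/c_n$ converged in probability to $\Xi\in(0,\infty)$. Choose $y$ so that $A=\{y<\Xi<2y\}$ has positive probability. Given $A$, the variable $\Xi_n$ would lie in $(yc_n,2yc_n)$ with probability tending to one. But given $A$, both $\{\Xi_n<1/2\}$ and $\{\Xi_n>2\}$ have probabilities bounded away from zero. This is a contradiction. The same argument under $\bP$, applied to $Z_1(t_n)/n$, rules out an almost sure limit in $(0,\infty)$ for any rescaling of $Z_1(t)$.
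\end{proof}

\subsection{The structure of the cutoff}

\subsubsection{Proof of Theorem \ref{thm:gap}}\label{sec:pf_gap}

If $j\le G_\kappa(t)$ and $S_j(t)\le k$, then
\[
D_j(t)\ge(1-o(1))\Lambda_j(t)\ge(\kappa-o(1))\log G_\kappa(t).
\]
Apply \eqref{eq:max} to $G_\kappa$. If $\kappa>2$, then $j_k^-(t)>G_\kappa(t)$ for all large $t$. If $\kappa>1$, the same inequality holds at arbitrarily large times.

Next let $\kappa<2$ and $J=G_\kappa$. Choose $\zeta,\eps\in(0,1/2)$ with $\kappa(1-\zeta)^{-1-\alpha}<2-2\eps$. By \eqref{eq:Gk} and Lemma \ref{lem:refresh}, at all late trials and for $(1-\zeta)J\le j\le J$,
\[
\bP(S_j(t_m)=0\mid\mathcal G_{t_{m-1}})=\prod_i(1-\pi_{ij})\ge e^{-\hL_j/(1-\delta_m)}\ge J^{-2+\eps}.
\]
By \eqref{eq:NA}, one of these frequencies is empty with conditional probability at least $c\Delta_m$. L\'evy's lemma shows that $j_k^-(t)\le G_\kappa(t)$ at arbitrarily large times.

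Finally let $\kappa<1$, and choose $\zeta,\eps$ with $\kappa(1-\zeta)^{-1-\alpha}<1-2\eps$. The same calculation without conditioning gives $\bP(S_j(t)=0)\ge G_\kappa(t)^{-1+\eps}$ for $(1-\zeta)G_\kappa(t)\le j\le G_\kappa(t)$. By Lemma \ref{lem:abundant}, $j_k^-(t)\le G_\kappa(t)$ for all large $t$. These four statements and \eqref{eq:Gk} prove \eqref{eq:gap}.\qed

\subsubsection{The integral test}\label{sec:pf_test}

From now on the fitness is deterministic, and we omit $b$ from $p_s(i,j|b)$. The indicators that make up $S_j(t)$ have means at most $1/j$. Hence
\[
(\tL_j(t)-k/j)_+^k\le k!\,\bE\binom{S_j(t)}k\le\tL_j(t)^k .
\]
Together with \eqref{eq:Q0} and \eqref{eq:Q1}, this gives, for each fixed $\theta<\lambda_1$,
\begin{equation}\label{eq:binom}
\bE\binom{S_j(t)}k\le C\Big(\frac{e^{\lambda_0t}}{j^{1+\alpha}}\Big)^k\ \text{ for all }j,\qquad
\bE\binom{S_j(t)}k\sim\frac{\Lambda_j(t)^k}{k!}\ \text{ uniformly in }j\le e^{\theta t}.
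\end{equation}
For $r\ge1$, define
\[
\frac1{w_r(j)}=\int_0^1(1+js)^{-(r-1)/2}\,ds,\qquad \Psi_r(t,j)=jw_r(j)\Big(\frac{e^{\lambda_0t}}{j^{1+\alpha}}\Big)^r .
\]
The function $w_r(j)$ is non-decreasing, $w_r(j)/j$ is decreasing, and $jw_k(j)\asymp\psi_k(j)$. In particular, $\Psi_k(t,j)$ decreases in $j$. So \eqref{eq:test} converges if and only if $\sum_n\Psi_k(n,J(n))$ does.

\emph{The convergent case.} Here $J(n)\to\infty$. A clone that starts at size $j$ has, after a time $s\le1$, mean at least $j$ and variance at most $Cjs$. For large $j$, with probability at least $1/2$ it then lies in a set of at most $C\sqrt{1+js}$ integers, all at least $j/2$. H\"older's inequality gives $\sum_{l\ge j/2}p_s(j,l)^k\ge c(1+js)^{-(k-1)/2}$. Therefore
\begin{equation}\label{eq:green}
\int_0^1\sum_{l\ge j/2}w_k(l)p_s(j,l)^k\,ds\ge c .
\end{equation}
Stop the process at the first time in $[n,n+1]$ at which $k$ clones share a size $j\ge J(n)$. The strong Markov property, \eqref{eq:green} and \eqref{eq:binom} give
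\[
c\,\bP\Big(\sup_{n\le t\le n+1}j_k^+(t)\ge J(n)\Big)\le\bE\int_n^{n+2}\sum_{l\ge J(n)/2}w_k(l)\binom{S_l(t)}kdt\le C\Psi_k(n,J(n)).
\]
The last step uses the monotonicity of $w_k(l)/l$ and $k(1+\alpha)>2$. The Borel--Cantelli lemma applies.

\emph{The divergent case.} Let $J_n$ be the least integer $j\ge J(n+1)$ with $\Psi_k(n,j)\le1$, and put $e_n=\Psi_k(n,J_n)$. For each $n$, either $J_n=J(n+1)$ or $e_n\ge c$. Hence $\sum e_n=\infty$. The sum still diverges over $\mathcal N=\{n:e_n\ge n^{-2}\}$, and we use only large indices in $\mathcal N$.

Along $\mathcal N$ we have $\log J_n\sim\theta_k^+n$. For every $r\ge1$, with $\rho_1=0$,
\[
\Psi_r(n,j)=e^{r\lambda_0n}j^{-r\alpha-\rho_r+o(1)}\qquad(j\to\infty).
\]
The ratio $\rho_r/r$ is strictly increasing, so $\theta_k^+<\lambda_1$ and
\begin{equation}\label{eq:lower_order}
\Psi_r(n,J_n)\ge e^{cn}\qquad(1\le r<k).
\end{equation}
Define
\[
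L_n=w_k(J_n)\int_n^{n+1}\sum_{j=J_n}^{2J_n}\binom{S_j(t)}kdt .
\]
By \eqref{eq:binom}, $\bE L_n\asymp e_n$. Expand the binomial coefficient as a sum over sets $R$ of $k$ clones. Disjoint sets are independent, so only overlapping pairs contribute to the variance of $\sum L_n$.

Condition on all clones of $R$ having size $j$ at a time $t\in[n,n+1]$. Let $t'=t+s\in[n',n'+1]$, with $s\ge0$ and $n'\ge n$. Consider the sets $R'$ with $|R\cap R'|=r\ge1$ whose clones share a size in $[J_{n'},2J_{n'}]$ at time $t'$. By \eqref{eq:Q0} and Lemma \ref{lem:clone}(d), their expected number is at most
\[
\binom kr\sum_{l=J_{n'}}^{2J_{n'}}p_s(j,l)^r\,\tL_l(t')^{k-r}
\le C\big(1+J_{n'}(e^{\lambda_1s}-1)\big)^{-(r-1)/2}\Big(\frac{e^{\lambda_0n'}}{J_{n'}^{1+\alpha}}\Big)^{k-r}.
\]
Integrate over $t'$ and multiply by $w_k(J_{n'})$. The result is at most $Ce_{n'}/\Psi_r(n',J_{n'})$. For $r<k$, this is at most $Ce^{-cn'}$ by \eqref{eq:lower_order}. For $r=k$, it is at most $C$. If $r=k$ and $n'\ge n+2$, the inequality $w_k(j)\le(1+j)^{(k-1)/2}$ improves the bound to $Ce^{-\lambda_1(n'-n)/2}$.

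These bounds have a uniformly bounded sum over $n'\ge n$. Hence
\[
\Var\Big(\sum_{n\le N}L_n\Big)\le C\sum_{n\le N}\bE L_n .
\]
By Chebyshev's inequality, $\sum L_n=\infty$ almost surely. So $L_n>0$ for infinitely many $n$, which proves Point 1 of Theorem \ref{thm:tie}.\qed

\subsubsection{The lower envelope}\label{sec:pf_lower}

Put $\beta=k(1+\alpha)-1$. For $\kappa>0$, define
\[
K(t)=\bigg\lceil\Big(\frac{(c_*Ye^{\lambda_0t})^k}{\kappa\,k!\,k\lambda_0t}\Big)^{1/\beta}\bigg\rceil .
\]
This is a frequency curve for large $t$, and $\log K(t)\sim\theta_k^-t$ with $\theta_k^-=k\lambda_0/\beta<\lambda_1$. By \eqref{eq:Q0} and \eqref{eq:binom}, for $1<A\le\infty$,
\begin{equation}\label{eq:tiemean}
\sum_{K(t)\le j\le AK(t)}\bE\binom{S_j(t)}k\sim\kappa(1-A^{-\beta})\log K(t),\qquad\sup_{j\ge K(t)}\tL_j(t)\le e^{-ct}.
\end{equation}
To prove \eqref{eq:tie_lower}, we show that $j_k^+(t)\ge K(t)$ for all large $t$ if $\kappa>1$, and that this fails if $\kappa<1$.

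\emph{The case $\kappa>1$.} Fix a large $A$ and a small $\zeta>0$. Let $t\in\zeta\mathbb N$ and $K=K(t)$. For $s\in[t-\zeta,t]$, let $N(s)$ count the $j\in[K,AK]$ with $S_j(s)\ge k$. For a sum of independent indicators,
\[
\bP(S_j(s)=k)\ge(1-\tL_j(s))\,\bE\binom{S_j(s)}k .
\]
So $\bE N(s)\ge\kappa'\log K$ throughout the interval, for some $\kappa'>1$. By \eqref{eq:NA} with small $z$, we have $\bP(N(s)\le1)\le CK^{-\kappa''}$ for some $\kappa''>1$.

The process $N$ can reach $0$ only from $1$. This requires a jump by one of exactly $k$ clones at the last crowded frequency, so it happens at rate at most $CK$. The probability that $N$ vanishes somewhere in $[t-\zeta,t]$ is therefore at most $CK^{1-\kappa''}$. This is summable over $t\in\zeta\mathbb N$.

\emph{The case $\kappa<1$.} Use the trial times of the curve $K$, with $\eps<1-\kappa$. For a set $R$ of $k$ clones founded by time $t_m$, let $E_R$ be the event that they share a size at least $K=K(t_m)$ at that time. Put
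\[
x_R=\bP(E_R\mid\mathcal G_{t_{m-1}})=\sum_{l\ge K}\prod_{i\in R}\pi_{il},\qquad U_m=\sum_Rx_R,\qquad V_m=\sum_{R\cap R'\ne\emptyset}x_Rx_{R'} .
\]
By \eqref{eq:tiemean}, $\bE U_m\sim\kappa\log K$. Fix $R$ and a subset $R_0\subseteq R$ of size $r\ge1$. Averaging over the clones outside $R$, the sum of $x_{R'}$ over all $R'$ with $R\cap R'=R_0$ is at most
\[
\sum_{l\ge K}\tL_l(t_m)^{k-r}\prod_{i\in R_0}\pi_{il}\le\delta_m^{r-1}\sup_{l\ge K}\tL_l(t_m)^{k-r}\le Ce^{-ct_m}.
\]
It follows that $\Var U_m\le\bE V_m\le Ce^{-ct_m}$.

Call trial $m$ \emph{good} if $U_m\le\bE U_m+1$ and $V_m\le1/t_m$. A trial fails to be good with probability at most $Ct_me^{-ct_m}$. Almost surely, then, the sum of $\Delta_m$ over the other trials is finite, and the sum over good trials is infinite.

Given $\mathcal G_{t_{m-1}}$, each $E_R$ is independent of the family $\{E_{R'}:R'\cap R=\emptyset\}$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that none of the events occurs with probability at least $\prod_R(1-y_R)$, provided that the numbers $y_R\in[0,1)$ satisfy
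\[
x_R\le y_R\prod_{R'\ne R,\ R'\cap R\ne\emptyset}(1-y_{R'}).
\]
For each clone $i$ we have $(\sum_{R\ni i}x_R)^2\le V_m$. So $\sum_{R':R'\cap R\ne\emptyset}x_{R'}\le k\sqrt{V_m}$, which tends to zero along good trials. For any fixed $\eta>0$, the choice $y_R=(1+\eta)x_R$ is therefore admissible at all late good trials. For small $\eta$ we obtain
\[
\bP\big(j_k^+(t_m)<K\mid\mathcal G_{t_{m-1}}\big)\ge e^{-(1+2\eta)U_m}\ge K^{-1+\eps}=\Delta_m .
\]
L\'evy's lemma completes the proof of Theorem \ref{thm:tie}.\qed

\subsubsection{Proof of Corollary \ref{cor:exp}}\label{sec:pf_cor}

The lower limit in \eqref{eq:exp} follows from \eqref{eq:tie_lower}. The upper limit follows from the integral test with $J(t)=\lceil e^{\theta t}\rceil$.

To pass to detection sizes we work under $\mathbb P$. Let $j(t)$ denote either $j_k^-(t)$ with $k\ge0$ or $j_k^+(t)$ with $k\ge2$. Choose $\theta\in(\theta_2^+,\lambda_1)$. Almost surely on $\Omega_0^\infty$, for large $s$ and $t\in[s,s+1]$, the value $j(t)$ is determined by the counts $S_l(t)$ with $l\le e^{\theta s}$. Fix $\rho\in(\alpha,1)$. By \eqref{eq:Xstar}, the total rate at which these counts change is at most
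\[
\nu Z_0(t)+C\sum_iX_i(t)\mathbf 1\{X_i(t)\le e^{\theta s}+1\}\le\nu Z_0(t)+Ce^{(1-\rho)\theta s}\sum_iX_i(t)^\rho\le Ce^{\theta's},
\]
where $\theta'=(1-\rho)\theta+\rho\lambda_1<\lambda_1$ and the last constant is random. Fix $\theta''\in(\theta',\lambda_1)$.

Let $\varphi(t)=c_1t^{-c_2}e^{c_3t}$ be deterministic. Define stopping times by $\xi_0=0$ and
\[
\xi_r=\inf\{t\ge\xi_{r-1}+1:j(t)\ge\varphi(t)\}.
\]
For each finite $\xi_r$, count the changes of $(S_l)_{l\le e^{\theta\xi_r}}$ during $I_r=(\xi_r,\xi_r+e^{-\theta''\xi_r}]$. The compensator of the total count is at most $C\sum_re^{-(\theta''-\theta')r}<\infty$, so the total count is finite. Hence $j(t)=j(\xi_r)$ on $I_r$ for all large $r$. By Lemma \ref{lem:tau} and $n\sim We^{\lambda_1\tau_n}$, each late interval $I_r$ contains a detection time.

Thus, if $j(t)\ge\varphi(t)$ at arbitrarily large times, then $\limsup_n j(\tau_n)/\varphi(\tau_n)\ge1$. The same argument works with the inequalities reversed. Applying this to countably many functions $\varphi$ shows that the limits in \eqref{eq:gap}, \eqref{eq:tie_lower} and \eqref{eq:exp} are unchanged along $(\tau_n)$. The last claim follows from $\log n\sim\lambda_1\tau_n$.\qed

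\begin{thebibliography}{99}
\bibitem{AFGL} A. Ahmed, J. Foo, E. B. Gunnarsson and K. Leder. The site frequency spectrum in an exponentially growing population with selection. arXiv:2607.16479, 2026.
\bibitem{GLZ} E. B. Gunnarsson, K. Leder and X. Zhang. Limit theorems for the site frequency spectrum of neutral mutations in an exponentially growing population. \emph{Stochastic Process. Appl.} 182, 2025.
\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.
\bibitem{AFL} A. Ahmed, J. Foo and K. Leder. A central limit theorem for the driver site frequency spectrum. arXiv:2610.32942, 2026.
\bibitem{BL} G. Brightwell and M. Luczak. Vertices of high degree in the preferential attachment tree. \emph{Electron. J. Probab.} 17, 2012. arXiv:1012.5550.
\bibitem{KR} P. L. Krapivsky and S. Redner. Distinct degrees and their distribution in complex networks. \emph{J. Stat. Mech.}, 2013. arXiv:1304.1951.
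\bibitem{BDM} D. Buraczewski, B. Dovgay and A. Marynych. Moderate parts in regenerative compositions: the case of regular variation. arXiv:2006.10401, 2020.
\bibitem{GW} J. Garza and Y. Wang. Second-order fluctuations for a phase transition in random partitions. arXiv:2607.01946, 2026.
\bibitem{IK} A. Iksanov and V. Kotelnikova. A law of the iterated logarithm for small counts in Karlin's occupancy scheme. arXiv:2310.06087, 2023.
\bibitem{BHPS} I. Benjamini, O. H\"aggstr\"om, Y. Peres and J. E. Steif. Which properties of a random sequence are dynamically sensitive? \emph{Ann. Probab.} 31, 2003.
\bibitem{DFLMM} R. Durrett, J. Foo, K. Leder, J. Mayberry and F. Michor. Evolutionary dynamics of tumor progression with random fitness values. \emph{Theor. Popul. Biol.} 78, 2010.
\bibitem{MMS} C. Mailler, P. M\"orters and A. Senkevich. Competing growth processes with random growth rates and random birth times. arXiv:1909.07690, 2019.
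\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13, 1998.
\bibitem{DvZ} K. Dzhaparidze and J. H. van Zanten. On Bernstein-type inequalities for martingales. \emph{Stochastic Process. Appl.} 93, 2001.
\bibitem{HL} C. C. Heyde and J. R. Leslie. Improved classical limit analogues for Galton--Watson processes with or without immigration. \emph{Bull. Austral. Math. Soc.} 5, 1971.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Fourth edition, Wiley, 2016.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Strassen} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3, 1964.
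\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Single-clone estimates: Proof of Lemma \ref{lem:clone}}

Fix $b$. Write $p=d/(a+b)$, $q=1-p\ge1-d/a$ and $\alpha_b=\lambda_0/\lambda_1(b)\in[\alpha,1)$. The classical law of a linear birth-death process is
\[
P_j(s|b)=(q+py)\,y(1-y)^{j-1},\qquad y=\frac{qe^{-\lambda_1(b)s}}{1-pe^{-\lambda_1(b)s}} .
\]
As $s$ increases, $y$ decreases from $1$ to $0$. Also $e^{-\lambda_0s}=(y/(q+py))^{\alpha_b}\le Cy^\alpha$. Changing variables as in the appendix of \cite{AFGL}, we get for $0\le u\le1$
\begin{equation}\label{eq:beta}
\int_0^\infty e^{-u\lambda_0s}P_j(s|b)\,ds=\frac q{\lambda_1(b)}\int_0^1\Big(\frac y{q+py}\Big)^{u\alpha_b}(1-y)^{j-1}dy\le\frac{Cj^{-1-u\alpha}}{\lambda_1(b)} .
\end{equation}

(a) Monotonicity is clear, and $\sum m_j\le\nu/\lambda_0$. Substitute $y=z/j$ in \eqref{eq:beta} with $u=1$. The pair $(q,\alpha_b)$ ranges over a subset of the compact set $[1-d/a,1]\times[0,1]$, so the resulting asymptotics are uniform in $b$. Thus
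\[
m_j\sim\mathbb E\big[c_*(B)j^{-1-\alpha_B}\big],\qquad c_*(b)=\nu q^{1-\alpha_b}\Gamma(1+\alpha_b)/\lambda_1(b).
\]
This includes \eqref{eq:cstar}. The function $c_*(b)$ is positive and bounded. For every $\eps>0$, the event $\{\alpha_B>\alpha+\eps\}$ contributes $\mathcal O(j^{-1-\alpha-\eps})$ to the expectation, while the whole expectation is at least $cj^{-1-\alpha-\eps/2}$. Hence $m_{\lfloor rj\rfloor}/m_j\to r^{-1-\alpha}$ for every $r>0$.

(b) The derivative of $P_j(s|b)$ with respect to $y$ is bounded in absolute value by $2(1-y)^{j-1}+(j-1)y(1-y)^{j-2}$. Its integral against $Cy^{u\alpha}$ is at most $Cj^{-1-u\alpha}$. Average over $b$, and add the atom at $0$ when $j=1$.

(c) The first bound is \eqref{eq:beta} with $u=0$. For the others, combine \eqref{eq:beta} with
\[
f_j(s)\le\sum_{|l-j|\le1}\mathbb E\big[(a+B+d)\,l\,P_l(s|B)\big],\qquad\frac{a+b+d}{\lambda_1(b)}\le\frac{a+d}{a-d}.
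\]

(d) First, $P_j(s|b)\le y(1-y)^{j-1}\le1/j$. Next, start with $i$ cells, and condition on exactly $r\ge1$ of them having descendants at time $s$. The size is then a sum of $r$ geometric variables. It equals $j$ with probability
\[
y\,\mathbb P\big(\mathrm{Bin}(j-1,y)=r-1\big)\le\frac{Cy}{\sqrt{1+jy(1-y)}}\le\frac C{\sqrt{1+j(1-y)/y}} .
\]
Finally, $(1-y)/y=(e^{\lambda_1(b)s}-1)/q$.\qed

\subsection{Mutation times: Proof of Lemma \ref{lem:env}}

Let $A_t=\int_0^tZ_0(s)\,ds$. By the random time change representation \cite[Section 6.4]{EK}, there are independent unit-rate Poisson processes $N_1,\dots,N_4$ such that
\[
Z_0(t)=1+N_1(a(1-v)A_t)-N_2(d\cdot A_t)-N_3(\mu A_t),\qquad M_t=N_3(\mu A_t)+N_4(avA_t).
\]
On $\Omega_0^\infty$ we have $A_t\sim Ye^{\lambda_0t}/\lambda_0$. The law of the iterated logarithm for the $N_i$ gives
\[
Z_0(t)=\lambda_0A_t+\mathcal O(\omega(t)),\qquad M_t=\nu A_t+\mathcal O(\omega(t)).
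\]
The first relation says that $(e^{-\lambda_0t}A_t)'=\mathcal O(e^{-\lambda_0t}\omega(t))$. Integrating over $[t,\infty)$ yields $A_t=Ye^{\lambda_0t}/\lambda_0+\mathcal O(\omega(t))$. This proves \eqref{eq:E1}, and also shows that $Z_0(t)=Ye^{\lambda_0t}+\mathcal O(\omega(t))$.

For integers $0\le k<l$, Markov's inequality applied to $e^{N_i(l)-N_i(k)}$ gives
\[
\mathbb P\big(N_i(l)-N_i(k)\ge2(l-k)+3\log l\big)\le l^{-3}.
\]
So almost surely $N_i(u')-N_i(u)\le C(u'-u+\log(u'+2))$ for all $u\le u'$. Since $A_t-A_s\le Ce^{\lambda_0t}(t-s)$, this proves \eqref{eq:E2}.

Finally, write
\[
\mathcal E(t)=(M_t-\nu A_t)+\nu(A_t-Ye^{\lambda_0t}/\lambda_0).
\]
The second term has derivative $\mathcal O(\omega(t))$. For the first, Strassen's theorem \cite{Strassen} implies that almost surely, for all $\eta>0$,
\[
\limsup_{u\to\infty}\ \sup_{u\le u'\le(1+\eta)u}\frac{|N_i(u')-N_i(u)-(u'-u)|}{\sqrt{2u\log\log u}}\le\sqrt\eta .
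\]
Since $A_{t+\zeta}/A_t\to e^{\lambda_0\zeta}\le1+C\zeta$, this proves \eqref{eq:E3}.\qed

\end{document}
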